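\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
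\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\MHS}{\mathbf{pMHS}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Laurent}{\Z\llparenthesis u^{-1},v^{-1}\rrparenthesis}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\shft}{shft}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\uHom}{\underline{Hom}}

\title[Stringy cohomology computes stringy Hodge numbers]{A short proof that stringy cohomology computes stringy Hodge numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

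\begin{abstract}
Huang, Satriano, and Usatine constructed a cohomology theory for smooth Artin stacks that computes the stringy Hodge numbers of every log-terminal variety and extends orbifold cohomology. We give a short proof of their theorems in the original generality. It rests on an explicit atlas for the stack of twisted jets and on a count of the coefficients lost when an arc is lifted through a blow-up. The proof also shows that the groups defining the theory stabilize in a linear range.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mirror symmetry is expected to exchange the Hodge numbers $h^{p,q}$ and $h^{d-p,q}$ of $d$-dimensional Calabi--Yau varieties. The mirrors that one can construct are often singular, and their Hodge numbers must then be corrected. For this purpose Batyrev \cite{Batyrev} assigned to each log-terminal complex variety $Y$ a series $\HD_\str(Y)$, whose coefficients give its \emph{stringy Hodge numbers}. The series is defined from the strata and discrepancies of a log resolution. It was long asked whether it is the Hodge--Deligne invariant of a cohomology theory \cite{BatyrevDais, Borisov}.

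When $Y$ has a crepant resolution by a Deligne--Mumford stack, Yasuda \cite{Yasuda2004, Yasuda} proved that the orbifold cohomology \cite{ChenRuan} of that stack is such a theory. Satriano and Usatine showed that a crepant resolution $\cX \to Y$ by an Artin stack always exists \cite{SU3}, and they expressed $\HD_\str(Y)$ as a motivic integral over a set $\cA_\cX$ of twisted arcs of $\cX$ \cite{SU6}. Huang, Satriano, and Usatine \cite{HSU} then answered the question in general. They proved that the compactly supported cohomology of the truncations of $\cA_\cX$ stabilizes, and that the stable groups compute the integral.

In this paper we deduce their theorems from one geometric statement: \emph{outside a closed set of jets whose codimension grows linearly in $n$, the $n$-jet of a twisted arc decides whether the arc belongs to $\cA_\cX$}. For instance, let $\cX = [\bA^2/\bG_m]$ with weights $1$ and $-1$. An untwisted arc $(x(t),y(t))$ belongs to $\cA_\cX$ exactly when $\ord x = \ord y$. The $n$-jet decides this unless $x \equiv y \equiv 0 \bmod t^{n+1}$, which is a closed condition of codimension $2(n+1)$. Removing a closed set of large codimension changes compactly supported cohomology only in low degrees, so the statement gives both the stabilization and the formula for the integral.

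\subsection{Main results}

Except in Section~\ref{secAtlas}, $\cX$ denotes a smooth finite type Artin stack over $\C$ of pure dimension $d$, with affine diagonal and a properly stable good moduli space. Section~\ref{secPrelim} reviews the set $\cA_\cX$, the weight function $\wt_\cX$, the measure $\nu_\cX$, and the maps $\theta_n$, $\chi_\Hdg$, and $\HD$.

\begin{notation}
For $w \in \Q$ and $n \geq 0$, put $\cA^w = \cA_\cX \cap \wt_\cX^{-1}(w)$ and $\cA^w_n = \theta_n(\cA^w)$. By Theorem~\ref{thmApprox}, only finitely many $\cA^w$ are nonempty and each $\cA^w_n$ is constructible. Let $\cY^w_n$ be the disjoint union of the canonical locally closed pieces of $\cA^w_n$ (Notation~\ref{notPieces}), and for $i \in \Z$ put
\[
	H^{i,w}_n = H_c^{i+2nd}(\cY^w_n)(nd).
\]
\end{notation}

The last sentence of the following theorem is the stabilization theorem of \cite{HSU}. The linear range does not appear there.

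\begin{maintheorem}\label{thmStable}
There is an integer $\kappa \geq 1$, depending only on $\cX$, such that for all $w \in \Q$ and all integers $k \geq 1$,
\[
	H^{i,w}_n \cong H^{i,w}_{\kappa k} \qquad \text{whenever $n \geq \kappa k$ and $i \geq 2(d-k+1)$.}
\]
In particular, for fixed $i$ and $w$, the isomorphism class of the mixed Hodge structure $H^{i,w}_n$ is independent of $n \gg 0$.
\end{maintheorem}

\begin{definition}[\cite{HSU}]
Write $H^{i,w}_\str(\cX)$ for the stable value of $H^{i,w}_n$. For $i \in \Q$, the \emph{stringy cohomology} of $\cX$ in degree $i$ is
\[
	H^i_\str(\cX) = \bigoplus_{w \,:\, i+2w \in \Z} H^{i+2w,w}_\str(\cX)(w).
\]
The summands with $i+2w$ even form $H^{\even,i}_\str(\cX)$, and the others form $H^{\odd,i}_\str(\cX)$.
\end{definition}

These groups are meant to compute the invariants
\[
	\e_\str(\cX) = \bL^d \int_{\cA_\cX} \bL^{-\wt_\cX}\,\mathrm{d}\nu_\cX = \sum_{w \in \Q} \bL^{d-w}\nu_\cX(\cA^w)
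\]
and $\HD_\str(\cX) = \HD(\e_\str(\cX))$. The next theorem says that the invariants are defined and that the groups do compute them.

\begin{maintheorem}[\cite{HSU}]\label{thmEuler}
For every $w \in \Q$, the set $\cA^w$ is measurable and
\begin{equation}\label{eqEuler}
	\chi_\Hdg\bigl(\bL^d\nu_\cX(\cA^w)\bigr) = \sum_{i \in \Z} (-1)^i [H^{i,w}_\str(\cX)].
\end{equation}
Consequently,
\begin{equation}\label{eqHD}
	\HD_\str(\cX) = \sum_{i \in \Q} \Bigl(\HD(H^{\even,i}_\str(\cX)) - \HD(H^{\odd,i}_\str(\cX))\Bigr).
\end{equation}
If $\HD_\str(\cX) \in \Laurent$, then $\wt_\cX$ is integer valued on $\cA_\cX$, and
\begin{align}
	\chi_\Hdg(\e_\str(\cX)) &= \sum_{i \in \Z} (-1)^i [H^i_\str(\cX)], \label{eqIntClass}\\
	\HD_\str(\cX) &= \sum_{i \in \Z} (-1)^i \HD(H^i_\str(\cX)). \label{eqIntHD}
\end{align}
\end{maintheorem}

Now let $Y$ be an irreducible log-terminal scheme of finite type over $\C$. It has a crepant resolution by a smooth irreducible finite type Artin stack with affine diagonal (\cite[Theorem 1.1]{SU3}, \cite[Theorem 1.2]{SU6}). Any such stack $\cX$ satisfies our standing hypotheses, and $\HD_\str(Y) = \HD_\str(\cX)$ \cite[Proposition 12.3 and Corollary 1.9]{SU6}. We use these earlier results only to pass from $\cX$ to $Y$, exactly as \cite{HSU} does.

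\begin{maincorollary}[\cite{HSU}]
For every such resolution $\cX \to Y$, the series $\HD_\str(Y)$ equals the right side of \eqref{eqHD}. If $\HD_\str(Y) \in \Laurent$, as happens when $Y$ is $1$-Gorenstein, then it equals the right side of \eqref{eqIntHD}.
\end{maincorollary}

The same tools recover orbifold cohomology.

\begin{maintheorem}[\cite{HSU}]\label{thmOrb}
Suppose that $\cX$ is tame. Then for every $i \in \Q$,
\[
	H^{\even,i}_\str(\cX) \cong H^{\even,i}_\orb(\cX) \qquad\text{and}\qquad H^{\odd,i}_\str(\cX) \cong H^{\odd,i}_\orb(\cX).
\]
Hence $H^i_\str(\cX) \cong H^i_\orb(\cX)$ and $\HD_\str(\cX) = \HD_\orb(\cX)$.
\end{maintheorem}

\subsection{Relation to earlier work}

The only previous proof that we know is the one in \cite{HSU}, which derives stabilization from the convergence of motivic volumes. Our proof of Theorem~\ref{thmStable} uses no motivic measure, and no result of \cite{HSU} is assumed anywhere. There are three simplifications.

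First, we cover the twisted jets of $\cX$ by the equivariant jets of one affine scheme, a fiber power of an arbitrary atlas. This replaces the cotangent complex computations, miracle flatness, and spreading out in \cite[Sections 5, 7, and 9]{HSU}. It also reduces the negligibility of thin sets, which \cite{HSU} imports from \cite[Theorem 9.1]{SU6} and which is proved there with warping stacks, to counting the roots of a polynomial. Second, a division of power series replaces the measure theory of \cite[Section 3]{HSU} and the result on images of cylinders behind it \cite[Lemma 12.5]{SU6}. Third, we simply delete the closed set of undecided jets. This avoids the comparison of the decompositions of two constructible sets in \cite[Section 6]{HSU}.

We retain from \cite{HSU} the definitions, the plan of comparing jet levels up to sets of small dimension, the formal arguments in Lemmas~\ref{lemAcyclic} and~\ref{lemEkedahl}, the compatibility of the canonical pieces with open maps, the use of leading terms to prove integrality, and the identity relating weight and shift.

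The other ingredients have classical models. Our atlas is a Weil restriction, a standard tool for Hom stacks (see e.g.\ \cite{Rydh}). Eigencoordinates for twisted arcs go back to Denef--Loeser \cite{DL02} and Yasuda \cite{Yasuda2004}. Lemma~\ref{lemRoots} is a twisted form of a well known estimate for jets of a hypersurface; compare \cite[Lemma 3.7]{Mustata}. For varieties, the bounded loss of precision in lifting arcs along a birational map underlies \cite[Lemma 3.4]{DL99} (see \cite[Section 2.3]{Zhang} for a sharp form), and the approximation of volumes by truncations is \cite[Theorem 7.1]{DL99}.

\section{Preliminaries}\label{secPrelim}

All stacks are over $\C$. The dimension of a constructible subset of a finite type Artin stack is the largest dimension of a locally closed substack contained in it.

\subsection{Grothendieck rings}

Let $\widehat{\sM}_\C$ be the Grothendieck ring of varieties, with $\bL = [\bA^1]$ inverted, completed along the dimension filtration. A constructible subset $\cC$ of a finite type Artin stack with affine stabilizers has a class $\e(\cC) \in \widehat{\sM}_\C$ \cite{Ekedahl}, of norm $\exp(\dim\cC)$ \cite[Proposition 4.4]{SU5}.

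Let $\widehat{K_0(\MHS)}$ be the Grothendieck ring of polarizable mixed Hodge structures, completed so that classes tend to $0$ as their Hodge weights tend to $-\infty$. The continuous ring homomorphism $\chi_\Hdg\colon \widehat{\sM}_\C \to \widehat{K_0(\MHS)}$ sends a variety $X$ to $\sum_i (-1)^i[H^i_c(X)]$. The rule $\HD(H) = \sum h^{p,q}(H)u^pv^q$ then defines maps $\HD$ from both rings to $\Laurent$, the ring of series with integer exponents and finitely many terms above each total degree. Rational powers of $\bL$ and rational Tate twists are adjoined formally, with $\HD(\bL^w) = (uv)^w$ and $\HD(H(w)) = (uv)^{-w}\HD(H)$.

\subsection{Twisted arcs and their measure}

For $\ell \geq 1$, write $s = t^{1/\ell}$ and let $\mu_\ell$ act by scaling $s$. For $q \geq 1$, put
\[
	\Delta_q = \Spec \C[s]/(s^q), \qquad \cH_q = \uHom([\Delta_q/\mu_\ell], \cX).
\]
Then $\cH_q$ is a finite type Artin stack with affine diagonal \cite[Theorem 3.12 and Remark 3.13]{Rydh}. The representable maps form an open substack of $\cH_1$, the \emph{cyclotomic inertia stack} $I_{\mu_\ell}(\cX)$. Representability means injectivity on stabilizers, so the representable maps in $\cH_q$ form the preimage of $I_{\mu_\ell}(\cX)$. For $q = (n+1)\ell$, this preimage is the stack $\sJ^\ell_n(\cX)$ of \emph{twisted $n$-jets of order $\ell$}.

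Set $\sJ_n(\cX) = \bigsqcup_\ell \sJ^\ell_n(\cX)$ and $\sJ(\cX) = \bigsqcup_\ell \varprojlim_n \sJ^\ell_n(\cX)$, with truncation maps $\theta_n\colon \sJ(\cX) \to \sJ_n(\cX)$ and $\theta^n_m\colon \sJ_n(\cX) \to \sJ_m(\cX)$. The points of $\sJ(\cX)$ are the \emph{twisted arcs}. Formal objects of an Artin stack are effective, so each twisted arc is given by a representable map $[\Spec K\llbracket s \rrbracket/\mu_\ell] \to \cX$ with $K$ an algebraically closed field. We normalize valuations by $\ord t = 1$.

We need only the following parts of the definitions in \cite[Section 4]{SU6}.

\begin{enumerate}
\item[(M1)] If $\cC \subset |\sJ_n(\cX)|$ is quasi-compact and locally constructible, then $\theta_n^{-1}(\cC)$ is a \emph{bounded cylinder}, and $\nu_\cX(\theta_n^{-1}(\cC)) = \e(\cC)\bL^{-(n+1)d}$.

\item[(M2)] Let $\cC_k$ and $\cE_k$ be bounded cylinders with $\nu_\cX(\cE_k) \to 0$. A set $\cA \subset |\sJ(\cX)|$ that agrees with $\cC_k$ outside $\cE_k$ for every $k$ is measurable, and $\nu_\cX(\cA) = \lim_k \nu_\cX(\cC_k)$.

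\item[(M3)] The \emph{weight} $\wt_\cX$ of a twisted arc or jet depends only on its restriction $\varphi$ to $B\mu_\ell$. If $L\varphi^*L_\cX$ has class $\sum_{b=1}^\ell n_b[\cO(b)]$, the weight is $d - \frac{1}{\ell}\sum_b b\,n_b$. This is a locally constant function on $I_{\mu_\ell}(\cX)$.
\end{enumerate}

\subsection{Reduction of stabilizers}\label{secER}

Let $\cZ \subset \cX$ be the reduced complement of the stable locus; it is closed and nowhere dense. Edidin and Rydh \cite[Theorem 2.11]{ER} construct a canonical sequence of smooth stacks
\[
	\pi\colon \cX' = \cX_r \to \cX_{r-1} \to \dots \to \cX_0 = \cX
\]
in which $\cX_{j+1}$ is an open substack of the blow-up of $\cX_j$ along a smooth center lying over $\cZ$. The stack $\cX'$ is tame, $\pi$ is an isomorphism over $\cX \setminus \cZ$, and $\pi^{-1}(\cZ)$ is nowhere dense. If $\cX$ is tame then $\cX' = \cX$. By allowing an empty center, we assume $r \geq 1$. Note that $\pi$ is separated and representable by schemes. By definition, $\cA_\cX$ is the image of $|\sJ(\cX')|$ in $|\sJ(\cX)|$.

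\subsection{Cohomology of Artin stacks}

In this subsection, stacks are of finite type with affine stabilizers. As in \cite{HSU}, the polarizable mixed Hodge structures $H^i_c(\cY)$, $i \in \Z$, are defined by Tubach's extension of mixed Hodge modules to stacks. We use its six operations, which satisfy smooth descent, base change, $\bA^1$-invariance, and purity: $f^! \cong f^*(a)[2a]$ for $f$ smooth of relative dimension $a$ \cite[Section 3, especially Theorem 3.1]{Tubach}. We also use three standard facts.

\begin{enumerate}
\item[(H1)] A closed substack $\cB \subset \cY$ gives a long exact sequence
\[
	\cdots \to H^{i-1}_c(\cB) \to H^i_c(\cY \setminus \cB) \to H^i_c(\cY) \to H^i_c(\cB) \to \cdots.
\]
\item[(H2)] The Hodge weights of $H^i_c(\cY)$ are at most $i$.
\item[(H3)] If $\cY$ is nonempty of dimension $a$, then $H^i_c(\cY) = 0$ for $i > 2a$, and $H^{2a}_c(\cY)$ is a nonzero sum of copies of $\Q(-a)$.
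\end{enumerate}

For (H1) and (H2), see \cite[Theorem 3.1 and Proposition 3.22]{Tubach}. For smooth stacks, (H3) follows from Poincar\'e duality. The general case follows by (H1) and noetherian induction, since the singular locus of a reduced stack has smaller dimension.

\begin{definition}
A morphism $f$ is \emph{acyclic} if it is smooth and surjective and the co-unit $g_!g^! \to \id$ is an isomorphism for every base change $g$ of $f$.
\end{definition}

\begin{lemma}\label{lemAcyclic}
Let $f\colon \cT \to \cS$ be a morphism.
\begin{enumerate}[(a)]
\item Acyclicity of $f$ can be checked on a smooth cover of $\cS$. In particular, torsors under vector bundles are acyclic.
\item If $g\colon \cT' \to \cT$ is acyclic, then $f$ is acyclic if and only if $f \circ g$ is.
\item If $f$ is acyclic of relative dimension $a$, then $H^{i+2a}_c(f^{-1}\cY)(a) \cong H^i_c(\cY)$ for all $i$ and all locally closed substacks $\cY \subset \cS$.
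\end{enumerate}
\end{lemma}

\begin{proof}
Smoothness and surjectivity can be checked on smooth covers of the source or target, so only the co-units need attention. By base change and purity, the co-unit of a smooth morphism commutes with pullback, and pullback to a smooth cover is conservative. Together with $\bA^1$-invariance, this gives (a). Part (b) holds because the co-unit of $f \circ g$ factors as $f_!g_!g^!f^! \to f_!f^! \to \id$, and likewise after base change. For (c), apply $H^i_c$ to the co-unit at $\Q_\cY$ and use purity.
\end{proof}

The next lemma is the Hodge-theoretic version of \cite[Theorem 2.5]{Ekedahl}.

\begin{lemma}\label{lemEkedahl}
For every $\cY$, we have $\chi_\Hdg(\e(\cY)) = \sum_i (-1)^i[H^i_c(\cY)]$.
\end{lemma}

\begin{proof}
The series converges by (H2) and (H3). By (H1) and Lemma~\ref{lemAcyclic}, it respects the scissor and vector bundle relations that define the Grothendieck ring of stacks. Thus both sides are $\Z[\bL]$-linear maps on that ring, with $\bL$ acting on the target as $[\Q(-1)]$, and they agree on varieties. The ring is obtained from the Grothendieck ring of varieties by inverting $\bL$ and all $\bL^n - 1$ \cite[Theorem 1.2]{Ekedahl}. These elements act invertibly on the target, so the two maps coincide.
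\end{proof}

\subsection{Orbifold cohomology}\label{secOrbPrelim}

Suppose that $\cX$ is tame, hence Deligne--Mumford. Let $\cW$ be a connected component of some $I_{\mu_\ell}(\cX)$, let $\varphi$ be a point of $\cW$, and write $\varphi^*T_\cX \cong \bigoplus_{j=1}^d \cO(a_j)$ with $1 \leq a_j \leq \ell$. The stack $\cW$ is smooth, and its tangent space is the invariant part of $\varphi^*T_\cX$, so $\dim\cW = \#\{j : a_j = \ell\}$. Put $\shft(\cW) = d - \frac{1}{\ell}\sum_j a_j$ and
\[
	H^i_\orb(\cX) = \bigoplus_{\cW \,:\, i - 2\shft(\cW) \in \Z} H_c^{i-2\shft(\cW)}(\cW)(-\shft(\cW)).
\]
The parity of $i - 2\shft(\cW)$ splits this sum into $H^{\even,i}_\orb(\cX)$ and $H^{\odd,i}_\orb(\cX)$. The invariant $\HD_\orb(\cX)$ is formed from these groups as on the right side of \eqref{eqHD}.

\section{An atlas for the stack of twisted jets}\label{secAtlas}

This section establishes everything we need about the geometry of twisted jets. No good moduli space is required.

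\begin{theorem}\label{thmJets}
Let $\cX$ be a smooth finite type Artin stack of pure dimension $d$ with affine diagonal, and let $\ell \geq 1$.
\begin{enumerate}[(a)]
\item For $n \geq m \geq 0$, the truncations $\sJ^\ell_n(\cX) \to \sJ^\ell_m(\cX) \to I_{\mu_\ell}(\cX)$ are acyclic. In particular, every twisted jet extends to a twisted arc.
\item The stack $\sJ^\ell_n(\cX)$ is smooth of pure dimension $(n+1)d$.
\item For every nowhere dense closed substack $\cZ \subset \cX$, there is an integer $M \geq 1$ with the following property. If $k \geq 1$ and $n+1 \geq Mk$, then the jets that factor through $\cZ$ form a closed subset of codimension at least $k$ in $\sJ^\ell_n(\cX)$.
\end{enumerate}
\end{theorem}

Choose a smooth surjection $U \to \cX$ of constant relative dimension $\rho$, with $U$ an affine scheme. Let
\[
	V = U \times_\cX \dots \times_\cX U
\]
have one factor for each element of $\mu_\ell$, and let $\mu_\ell$ permute the factors by translation. Since $\cX$ has affine diagonal, $V$ is a smooth affine scheme of pure dimension $N = d + \ell\rho$. The action takes place over $\cX$, so we have a map $[V/\mu_\ell] \to \cX$.

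For a separated $\mu_\ell$-scheme $T$ of finite type, let $E_q(T)$ be the scheme of equivariant maps $\Delta_q \to T$. It is a closed subscheme of an ordinary jet scheme. Passing to quotients and composing with $[V/\mu_\ell] \to \cX$ defines
\[
	p_q\colon E_q(V) \to \cH_q.
\]

\begin{lemma}\label{lemAtlas}
The map $g_q\colon E_{q+1}(V) \to E_q(V) \times_{\cH_q} \cH_{q+1}$ is a torsor under a vector bundle of rank $\rho$, and $p_q$ is smooth and surjective of relative dimension $q\rho$.
\end{lemma}

\begin{proof}
Given $\gamma \in \cH_q(S)$, put $Q = (\Delta_q \times S) \times_\cX U$. This is a smooth scheme over $\Delta_q \times S$ with a compatible $\mu_\ell$-action. A lift of $\gamma$ along $p_q$ is an equivariant section of $(\Delta_q \times S) \times_\cX V$, that is, a family $(\sigma_\zeta)_{\zeta \in \mu_\ell}$ of sections of $Q$ with $\sigma_\zeta = \zeta \circ \sigma_1 \circ \zeta^{-1}$. So a lift of $\gamma$ is the same as \emph{one arbitrary section} $\sigma_1$ of $Q$.

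It follows that $p_1$ is a base change of $U \to \cX$. It also follows that $g_q$ parametrizes the extensions of a section of a smooth scheme across the square-zero thickening $\Delta_q \times S \subset \Delta_{q+1} \times S$. These form a torsor under the pullback of $T_{U/\cX}$ to $S$. Finally, $p_{q+1}$ is $g_q$ followed by a base change of $p_q$, so the claim about $p_q$ follows by induction.
\end{proof}

We next put coordinates on $E_q(V)$. At a closed point $v \in V$ fixed by $\mu_\ell$, choose eigenfunctions $x_1, \dots, x_N \in \mathfrak{m}_v$ that give a basis of $\mathfrak{m}_v/\mathfrak{m}_v^2$. Say that $x_i$ transforms like $s^{a_i}$, where $0 \leq a_i < \ell$. The equivariant map $x\colon V \to \bA^N$ is \'etale on an invariant open neighborhood $W$ of $v$. Finitely many such \emph{charts} $W$ cover the fixed locus. An equivariant jet is centered on the fixed locus, so the open subschemes $E_q(W)$ cover $E_q(V)$.

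Infinitesimal lifts along the \'etale map $W \to \bA^N$ exist uniquely, and uniqueness makes them equivariant. Therefore $E_q(W) \to E_q(\bA^N)$ is \'etale, and
\begin{equation}\label{eqChart}
	E_{q+1}(W) = E_q(W) \times_{E_q(\bA^N)} E_{q+1}(\bA^N).
\end{equation}
Here $E_q(\bA^N)$ is the vector space of tuples $(s^{a_1}y_1(t), \dots, s^{a_N}y_N(t))$ modulo $s^q$. For $q = (n+1)\ell$, the $y_i$ identify it with $(\C[t]/(t^{n+1}))^N$.

\begin{lemma}\label{lemRoots}
Let $F \in \C[x_1, \dots, x_N]$ have degree $M \geq 1$, let $k \geq 1$, and suppose $n+1 \geq Mk$. Then the condition
\[
	F(s^{a_1}y_1, \dots, s^{a_N}y_N) \equiv 0 \mod t^{n+1}
\]
defines a closed subset of codimension at least $k$ in $(\C[t]/(t^{n+1}))^N$.
\end{lemma}

\begin{proof}
The left side is a polynomial $G(s,y)$ of degree $M$ in $y$ and of degree less than $\ell M$ in $s$. After a general $\C$-linear change of the variables $y$, the coefficient $c(s)$ of $y_N^M$ is nonzero, so $\ord c < M$. Represent the $y_i$ by polynomials in $t$ of degree at most $n$, and fix $y_1, \dots, y_{N-1}$. Over the field of Puiseux series,
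\[
	G = c \cdot (y_N - \alpha_1) \cdots (y_N - \alpha_M).
\]
If $\ord G \geq Mk$, then $\ord(y_N - \alpha_j) > k-1$ for some $j$. Two polynomials in $t$ satisfying this for the same $j$ are congruent modulo $t^k$. So for each choice of $y_1, \dots, y_{N-1}$, there are at most $M$ possibilities for the first $k$ coefficients of $y_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmJets}]
(a) Consider the maps
\[
	E_{q+1}(V) \xrightarrow{\ g_q\ } E_q(V) \times_{\cH_q} \cH_{q+1} \longrightarrow E_q(V).
\]
The first is acyclic by Lemmas~\ref{lemAtlas} and~\ref{lemAcyclic}(a). So is the composite, because by \eqref{eqChart} it is locally a base change of a linear surjection. By Lemma~\ref{lemAcyclic}(b), the second map is acyclic. As $p_q$ is a smooth cover, $\cH_{q+1} \to \cH_q$ is acyclic. Now compose these maps and restrict over $I_{\mu_\ell}(\cX)$.

(b) Let $q = (n+1)\ell$. The charts show that $E_q(V)$ is smooth of pure dimension $(n+1)N$. By Lemma~\ref{lemAtlas}, $\cH_q$ is smooth of pure dimension $(n+1)N - q\rho = (n+1)d$.

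(c) Let $Z = V \times_\cX \cZ$ and $q = (n+1)\ell$. The maps that factor through $\cZ$ pull back along $p_q$ to the closed subscheme $E_q(Z)$. So it suffices to bound the codimension of $E_q(Z \cap W)$ in $E_q(W)$ for each chart $W$ that meets $Z$. Since $V \to \cX$ is smooth, $\dim Z < N$. Hence some nonconstant polynomial $F$ vanishes on $x(Z \cap W)$. After replacing $F$ by a power, $F(x)$ lies in the ideal of $Z \cap W$. The \'etale map $E_q(W) \to E_q(\bA^N)$ then sends $E_q(Z \cap W)$ into the set in Lemma~\ref{lemRoots}. Any $M \geq 1$ bounding the degrees of these finitely many polynomials $F$ will do.
\end{proof}

\section{Lifting twisted arcs through blow-ups}

We return to the standing hypotheses and the notation of Section~\ref{secER}. Because $\cX'$ is tame and of finite type, the orders of its stabilizers are bounded by some $L$. Its twisted jets therefore have order at most $L$, and we may work in the finite type stacks
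\[
	\sJ_n = \bigsqcup_{\ell \leq L} \sJ^\ell_n(\cX).
\]
Here is the statement announced in the introduction.

\begin{theorem}\label{thmApprox}
Each $\cA^w_n$ is constructible in $|\sJ_n|$, and only finitely many $\cA^w$ are nonempty. Moreover, there are an integer $\kappa \geq 1$ and closed subsets $\cB_k \subset |\sJ_{\kappa k}|$, for $k \geq 1$, with the following properties. Write $m = \kappa k$, and let $w \in \Q$.
\begin{enumerate}[(a)]
\item We have $\dim \cB_k \leq (m+1)d - k$.
\item The sets $\cA^w$ and $\theta_m^{-1}(\cA^w_m)$ agree outside $\theta_m^{-1}(\cB_k)$. For $n \geq m$, the sets $\cA^w_n$ and $(\theta^n_m)^{-1}(\cA^w_m)$ agree outside $(\theta^n_m)^{-1}(\cB_k)$.
\item If $\cA^w \neq \emptyset$, then $\cA^w_m \not\subset \cB_k$ for $k \gg 0$.
\end{enumerate}
\end{theorem}

For a twisted arc $\gamma$, let $\ord_\cZ(\gamma)$ be the order of the ideal of $K\llbracket s \rrbracket$ generated by the ideal of $\cZ$. The key point is that each of the $r$ blow-ups costs at most $\ord_\cZ(\gamma)$ in $t$-adic precision.

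\begin{lemma}\label{lemLift}
Let $h \geq 1$ be an integer, and let $\gamma \in \cA_\cX$ satisfy $\ord_\cZ(\gamma) < h$. Then every twisted arc $\delta$ with $\theta_{rh}(\delta) = \theta_{rh}(\gamma)$ belongs to $\cA_\cX$.
\end{lemma}

\begin{proof}
Choose an algebraically closed field $K$ over which both arcs are defined, their $rh$-jets are isomorphic, and $\gamma$ lifts to $\cX'$. Let $U \to \cX$ be a smooth cover by an affine scheme, and put $U_j = U \times_\cX \cX_j$. Then $U_{j+1}$ is open in the blow-up of $U_j$ along an ideal $I_j$. The center is reduced and lies over $\cZ$, so $I_j$ contains the pullback of the ideal of $\cZ$.

By smoothness, the map $\Spec K\llbracket s \rrbracket \to \cX$ underlying $\gamma$ lifts to an arc $\gamma_0$ of $U$. For the same reason, the map underlying $\delta$ lifts to an arc $\delta_0$ congruent to $\gamma_0$ modulo $t^{rh+1}$. The lift of $\gamma$ to $\cX'$ gives compatible lifts $\gamma_j$ of $\gamma_0$ to all the $U_j$. We claim that $\delta_0$ lifts to an arc $\delta_j$ of $U_j$ with
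\[
	\delta_j \equiv \gamma_j \mod t^{n_j}, \qquad n_j = (r-j)h+1.
\]

Suppose $\delta_j$ is given and $j < r$. Both arcs lie in an affine open $\Spec R \subset U_j$. Choose generators $f_1, \dots, f_p \in R$ of $I_j$ such that $f_1$ has the least order $\epsilon$ along $\gamma_j$. Then $\epsilon \leq \ord_\cZ(\gamma) < h < n_j$. So along $\delta_j$ too, $f_1$ has order $\epsilon$ and every $f_i$ has order at least $\epsilon$. Thus both arcs lift to the chart $\Spec R[f_2/f_1, \dots, f_p/f_1]$ of the blow-up. The difference
\[
	\frac{f_i(\delta_j)}{f_1(\delta_j)} - \frac{f_i(\gamma_j)}{f_1(\gamma_j)}
	= \frac{f_i(\delta_j) - f_i(\gamma_j)}{f_1(\delta_j)} - \frac{f_i(\gamma_j)}{f_1(\gamma_j)} \cdot \frac{f_1(\delta_j) - f_1(\gamma_j)}{f_1(\delta_j)}
\]
has order at least $n_j - \epsilon \geq n_{j+1}$, so the two lifts are congruent modulo $t^{n_{j+1}}$. In particular they have the same closed point. By uniqueness of lifts to a blow-up, the lift of $\gamma_j$ is $\gamma_{j+1}$. Hence the lift of $\delta_j$ also lies in the open subscheme $U_{j+1}$, which proves the claim.

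The arc $\delta_r$ gives a section of $\Spec K\llbracket s \rrbracket \times_{\delta,\cX} \cX' \to \Spec K\llbracket s \rrbracket$. This morphism is separated. It is an isomorphism over the generic point, because $\ord_\cZ(\delta) = \ord_\cZ(\gamma) < \infty$. So the section is unique, hence $\mu_\ell$-equivariant, and it descends to a lift of $\delta$ to $\cX'$. The lift is representable because $\delta$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmApprox}]
By Theorem~\ref{thmJets}(a), every twisted jet of $\cX'$ extends to a twisted arc. So $\cA^w_n$ is the weight $w$ part of the image of $|\sJ_n(\cX')|$ in $|\sJ_n|$. The first sentence now follows from (M3) and Chevalley's theorem \cite[Theorem 5.1]{HallRydh}.

Choose $M$ as in Theorem~\ref{thmJets}(c) for $\cZ$ and all $\ell \leq L$, and put $\kappa = rM$. Let $\cB_k \subset |\sJ_m|$ consist of the jets whose truncation to level $Mk-1$ factors through $\cZ$. By Theorem~\ref{thmJets}, this set is closed and satisfies (a).

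The $m$-jet of an arc $\gamma \in \cA_\cX$ lies outside $\cB_k$ exactly when $\ord_\cZ(\gamma) < Mk$. So Lemma~\ref{lemLift} with $h = Mk$, together with (M3), gives
\[
	\theta_m^{-1}(\cA^w_m \setminus \cB_k) \subset \cA^w \subset \theta_m^{-1}(\cA^w_m).
\]
This is the first half of (b). Applying the surjection $\theta_n$ gives the second.

For (c), suppose $\cA^w \neq \emptyset$. For each $n$, the twisted $n$-jets of $\cX'$ whose image has weight $w$ form a nonempty open set. Apply Theorem~\ref{thmJets}(c) to $\pi^{-1}(\cZ) \subset \cX'$: for large $n$, one of these jets does not factor through $\pi^{-1}(\cZ)$. Extending it to an arc yields some $\gamma \in \cA^w$ with $\ord_\cZ(\gamma) < \infty$. Then $\theta_m(\gamma) \notin \cB_k$ as soon as $Mk > \ord_\cZ(\gamma)$.
\end{proof}

\section{The cohomology of the truncations}

We now prove Theorems~\ref{thmStable} and~\ref{thmEuler}. We start with the decomposition that defines $\cY^w_n$ in \cite{HSU}; for schemes it appears in \cite{Leykin}.

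\begin{notation}\label{notPieces}
For a constructible subset $\cC$ of a finite type Artin stack, let
\[
	\cC^\circ = \overline{\cC} \setminus \overline{\overline{\cC} \setminus \cC}
\]
be the interior of $\cC$ in its closure. Put $\cC_0 = \cC$ and $\cC_{j+1} = \cC_j \setminus \cC_j^\circ$. A constructible set contains a dense open subset of its closure, so the closed sets $\overline{\cC_j}$ strictly decrease until they are empty. Thus finitely many locally closed sets $\cC_j^\circ$ partition $\cC$. Give them their reduced structures, and let $\cY^\cC$ be their disjoint union. The stack $\cY^w_n$ is $\cY^\cC$ for $\cC = \cA^w_n$.
\end{notation}

\begin{lemma}\label{lemCompare}
Let $f\colon \cT \to \cS$ be an acyclic morphism of relative dimension $a$ between finite type stacks with affine stabilizers. Let $\cC \subset |\cS|$ and $\cD \subset |\cT|$ be constructible, and let $\cB \subset |\cS|$ be closed. If $\cD$ and $f^{-1}(\cC)$ agree outside $f^{-1}(\cB)$, then
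\[
	H^{i+2a}_c(\cY^\cD)(a) \cong H^i_c(\cY^\cC) \qquad \text{for } i \geq 2\dim\cB + 2.
\]
\end{lemma}

\begin{proof}
Preimage under an open continuous map commutes with closure, and hence with the construction in Notation~\ref{notPieces}. The maps from $\cT \setminus f^{-1}(\cB)$ to $\cT$ and to $\cS$ are open, and they pull $\cD$ and $\cC$ back to the same set. Therefore $\cD_j^\circ \setminus f^{-1}(\cB) = f^{-1}(\cC_j^\circ \setminus \cB)$ for every $j$. We obtain
\[
	H^{i+2a}_c(\cD_j^\circ)(a) \cong H^{i+2a}_c\bigl(\cD_j^\circ \setminus f^{-1}(\cB)\bigr)(a) \cong H^i_c(\cC_j^\circ \setminus \cB) \cong H^i_c(\cC_j^\circ).
\]
The middle isomorphism is Lemma~\ref{lemAcyclic}(c). The outer ones come from (H1) and (H3), since $\dim f^{-1}(\cB) = \dim\cB + a$. Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmStable}]
Take $\kappa$ and $\cB_k$ from Theorem~\ref{thmApprox}, and let $n \geq m = \kappa k$. By Theorem~\ref{thmJets}, $\theta^n_m$ is acyclic of relative dimension $(n-m)d$. If $i \geq 2(d-k+1)$, then $i + 2md \geq 2\dim\cB_k + 2$. So Lemma~\ref{lemCompare} applies in degree $i+2md$ with $\cC = \cA^w_m$ and $\cD = \cA^w_n$. Twisting by $md$ gives $H^{i,w}_n \cong H^{i,w}_m$.
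\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEuler}]
Again write $m = \kappa k$. By Theorem~\ref{thmApprox}, $\cA^w$ agrees with the bounded cylinder $\theta_m^{-1}(\cA^w_m)$ outside the bounded cylinder $\theta_m^{-1}(\cB_k)$, whose volume has norm at most $\exp(-k)$. By (M2), $\cA^w$ is measurable. By (M1), (M2), and Lemma~\ref{lemEkedahl},
\[
	\chi_\Hdg\bigl(\bL^d\nu_\cX(\cA^w)\bigr) = \lim_{k \to \infty} \chi_\Hdg\bigl(\e(\cY^w_m)\bL^{-md}\bigr) = \lim_{k \to \infty} \sum_i (-1)^i[H^{i,w}_m].
\]
By (H2) and (H3), $H^{i,w}_m$ has Hodge weights at most $i$ and vanishes for $i > 2d$. The same is then true of $H^{i,w}_\str(\cX)$, so the right side of \eqref{eqEuler} converges. By Theorem~\ref{thmStable}, it differs from $\sum_i (-1)^i[H^{i,w}_m]$ only in Hodge weights below $2(d-k+1)$. Letting $k \to \infty$ proves \eqref{eqEuler}. To get \eqref{eqHD}, apply $\HD$, multiply by $(uv)^{-w}$, and sum over $w$.

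It remains to treat integrality. Suppose $\cA^w \neq \emptyset$. The integers $\dim\cA^w_n - nd$ are non-increasing, since $\cA^w_{n+1}$ lies over $\cA^w_n$. They are bounded below, since by Theorem~\ref{thmApprox}(b) and (c) the sets $\cA^w_n$ eventually contain the preimage of one fixed nonempty constructible set $\cA^w_m \setminus \cB_k$. Let $d_w$ be their eventual value. By (H3), $H^{i,w}_\str(\cX)$ vanishes for $i > 2d_w$ and is a nonzero sum of copies of $\Q(-d_w)$ for $i = 2d_w$. By \eqref{eqEuler} and (H2), the contribution of $\cA^w$ to $\HD_\str(\cX)$ therefore has the form
\[
	c_w(uv)^{d_w - w} + (\text{terms of lower total degree}), \qquad c_w > 0,
\]
and all its exponents lie in $-w + \Z$. A nonempty finite sum of such series is nonzero, as the leading coefficients are positive. The contributions with $w \notin \Z$ add up to the part of $\HD_\str(\cX)$ with non-integer exponents. So if $\HD_\str(\cX) \in \Laurent$, then $\cA^w$ is empty for all $w \notin \Z$. In that case, multiplying \eqref{eqEuler} by $[\Q(w)]$ and summing over $w \in \Z$ gives \eqref{eqIntClass}, and applying $\HD$ gives \eqref{eqIntHD}.
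\end{proof}

\section{The Deligne--Mumford case}

The comparison with orbifold cohomology comes down to Theorem~\ref{thmJets} and a computation of shifts.

\begin{proof}[Proof of Theorem~\ref{thmOrb}]
Here $\cX' = \cX$, so $\cA^w_n$ is the open and closed set of all twisted $n$-jets of weight $w$. Thus $\cY^w_n = \bigsqcup_\cW \cW_n$, where $\cW$ runs over the connected components of weight $w$ of the stacks $I_{\mu_\ell}(\cX)$, and $\cW_n$ is the preimage of $\cW$ in $\sJ_n(\cX)$.

Fix such a $\cW$, put $\sigma = \shft(\cW)$, and let $a_1, \dots, a_d$ be as in Section~\ref{secOrbPrelim}. The dual of $\cO(a_j)$ is $\cO(b_j)$, where $b_j = \ell - a_j$ if $a_j < \ell$ and $b_j = \ell$ otherwise. By (M3),
\[
	w + \sigma = 2d - \frac{1}{\ell}\sum_{j=1}^d (a_j + b_j) = d - \dim\cW.
\]
So by Theorem~\ref{thmJets}, the map $\cW_n \to \cW$ is acyclic of relative dimension $nd + w + \sigma$. Whenever $i + 2w \in \Z$, Lemma~\ref{lemAcyclic}(c) gives
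\[
	H_c^{i+2w+2nd}(\cW_n)(nd+w) \cong H_c^{i-2\sigma}(\cW)(-\sigma).
\]
The numbers $i+2w$ and $i-2\sigma$ differ by an even integer. Summing over $\cW$ and $w$ therefore gives the isomorphisms of even parts and of odd parts. The equality $\HD_\str(\cX) = \HD_\orb(\cX)$ follows from \eqref{eqHD}.
\end{proof}

\end{document}
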